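\documentclass{article}
\usepackage{amsmath}

\begin{document}

\begin{center}
{\LARGE Messenger Loops and the Upper Bound on the Higgs Boson Mass in Gauge-Mediated Supersymmetry-Breaking Models}
\vskip 1.5em
{\large 2026 December}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The lighter neutral scalar Higgs mass is studied in gauge mediation with chiral messengers in any representations and with any mass matrices. Messenger loops change the $D$-term quartic coupling, and so shift the Higgs mass even when the superpartner spectrum is held fixed. Existing bounds omit this shift. We calculate it exactly at one loop and prove an optimal upper bound on it, valid for every messenger scale. For $\Lambda=100$ TeV, messenger indices up to four and messenger masses above 1 TeV, the largest increase is 0.3 GeV for pure $F$-term breaking and 2.0 GeV in general. A model with perturbative unification gains 1.4 GeV. Without unification, messengers with only Standard Model gauge interactions can give 125 GeV with unmixed stops at 3 TeV.
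\end{abstract}

\section{Introduction}

The Higgs boson mass is one of the strongest tests of supersymmetry (SUSY). In the Minimal Supersymmetric Standard Model (MSSM) the Higgs quartic coupling is fixed by the gauge couplings, and the measured 125 GeV requires large radiative corrections. These are hard to obtain with gauge-mediated supersymmetry breaking (GMSB) \cite{gr}, where stop mixing is small.

Kaeding and Nandi \cite{kn} looked for the largest Higgs mass allowed by the generalized messenger sectors of Martin \cite{martin}. With one-loop formulas they found 132 GeV at $\Lambda=100$ TeV. Higher-order corrections have since lowered such values. A scan of minimal GMSB with stops below 3 TeV gives at most about 121.5 GeV \cite{arbey}, and effective field theory calculations give lower masses than fixed-order ones \cite{bgss,pv}. The constraint has also been studied in general gauge mediation \cite{dmrs,krs}. In all of these works the messengers affect the Higgs mass only through the MSSM parameters that they generate.

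There is also a direct effect. Cheng, Feng and Polonsky \cite{cfp} and Randall, Katz and Su \cite{rks} showed that split supermultiplets make gaugino couplings differ from gauge couplings. Ref.~\cite{cfp} notes that the $D$-term couplings are changed too, but does not calculate the change. It is governed by the current correlators of Meade, Seiberg and Shih \cite{mss}, whose one-loop forms are known from calculations of soft masses \cite{bmss,marques}. Polonsky and Su \cite{ps} estimated hard SUSY-breaking Higgs couplings by an operator analysis, and light extra multiplets are known to affect the Higgs mass in high-scale SUSY \cite{hn}. To our knowledge, the direct messenger contribution has not been bounded or included in a limit on the Higgs mass in GMSB. Unlike the usual ways of raising the mass, it needs no new gauge group \cite{bdkt} and no new Yukawa coupling of the Higgs \cite{mw}.

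We address two questions. How much can an arbitrary messenger sector add to the Higgs mass at a given $\Lambda$? And can the addition be large enough to evade the limits obtained within the MSSM?

\section{Generalized Messenger Sector}

We take weakly coupled chiral messengers that interact with the MSSM only through $SU(3)\otimes SU(2)\otimes U(1)$. Gauge invariance forbids mixing between inequivalent representations, so we can treat one at a time.

Consider $k$ pairs $\Phi+\overline\Phi$ in $R+\overline R$, with superpotential $W=\overline\Phi\, m\,\Phi$. The $2k$ scalars $(\Phi,\overline\Phi^*)$ all transform as $R$. Their most general squared-mass matrix is
\begin{equation}
P=A+V,\qquad A=A_0+\Sigma,
\end{equation}
where
\begin{equation}
A_0=\begin{pmatrix}m^\dagger m&0\\0&mm^\dagger\end{pmatrix},\quad
\Sigma=\begin{pmatrix}\Sigma_1&0\\0&\Sigma_2\end{pmatrix},\quad
V=\begin{pmatrix}0&B^\dagger\\B&0\end{pmatrix}.
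\end{equation}
The $k\times k$ matrices $m$ and $B$ are complex, the $\Sigma_i$ are Hermitian, and none of them need commute. We call a sector with $\Sigma=0$ an $F$-term sector. Messengers with $\Sigma\neq0$ were studied in \cite{pt}, and are used in \cite{bmss} to cover the parameter space of general gauge mediation.

With $\sigma={\rm diag}(1_k,-1_k)$ we have
\begin{equation}
\sigma P\sigma=A-V .
\end{equation}
Thus $P>0$ implies $A\pm V>0$ and $A>0$. The eigenvalues of $A^{-1/2}VA^{-1/2}$ therefore come in pairs $\pm x_j$, with $0\le x_j<1$ and $j=1,\dots,k$.

Let $n_a=2T_a(R)$ be the Dynkin index of one pair, with $n_1=\frac65Y^2$ for each component. Summing over representations, we define
\begin{equation}
N_a=\sum_R k_R\,n_{aR}.
\end{equation}
A self-conjugate multiplet, such as an adjoint, is handled in the same way with scalars $(\Phi,\Phi^*)$ and counts as half a pair. Refs.~\cite{kn,martin} impose $N_a\le4$ to keep the couplings perturbative up to the unification scale.

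To define $\Lambda$ for a general sector, we require as matrix inequalities
\begin{equation}\label{class}
-\Lambda A^{1/2}\le V\le\Lambda A^{1/2},\qquad \Sigma\le\Lambda^2,\qquad
P\ge m_0^2,\qquad A_0\ge m_0^2 .
\end{equation}
The first two conditions limit the SUSY breaking. The last two say that no messenger is lighter than $m_0$, which we take to be well above $M_Z$. There is no upper limit on the messenger masses.

The models of \cite{kn} are the special case $\Sigma=0$, $m={\rm diag}(\lambda_iS)$ and $B={\rm diag}(\lambda_iF)$. For them $\Lambda=F/S$ and $x_i=|F/\lambda_iS^2|$.

\section{Calculation of the Higgs Mass}

Below the messenger masses, the gauge fields and auxiliary fields of each gauge group are described by
\begin{equation}
{\cal L}=-\frac1{4g_a^2}F^A_{\mu\nu}F^{A\mu\nu}+\frac1{2g_{Da}^2}D^AD^A+D^AJ^A ,
\end{equation}
where $J^A=\sum\phi^\dagger T^A\phi$ runs over the MSSM scalars. Eliminating $D^A$ gives the quartic potential $\frac12g_{Da}^2J^AJ^A$. The measured gauge coupling is $g_a$, but the Higgs mass depends on $g_{Da}$. We therefore need
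\begin{equation}
\Delta_a\equiv\frac1{g_a^2}-\frac1{g_{Da}^2}.
\end{equation}
A term linear in the hypercharge $D$ field only shifts the MSSM soft masses, and we absorb it in them.

In a constant $D^A$ background the messenger scalars give the potential
\begin{equation}
V_1=\int\frac{d^4q}{(2\pi)^4}\,{\rm Tr}\ln\left(q^2+P-\sigma\,T^AD^A\right).
\end{equation}
Expanding to second order in $D^A$, with a cutoff $U$, we find the contribution to $1/g_{Da}^2$:
\begin{equation}\label{gD}
\frac{n_a}{32\pi^2}\int_0^{U^2}\!t\,dt\;{\rm Tr}\left[\sigma\frac1{t+P}\,\sigma\frac1{t+P}\right]
=\frac{n_a}{32\pi^2}\left[2k\left(\ln U^2-1\right)-I\right].
\end{equation}
In a basis where $P$ is diagonal, with eigenvalues $p_i$,
\begin{equation}\label{I}
I=\int_0^1ds\sum_{i,j}|\sigma_{ij}|^2\ln\left[sp_i+(1-s)p_j\right].
\end{equation}
Here we have used $\sum_{ij}|\sigma_{ij}|^2={\rm Tr}\,\sigma^2=2k$.

The contribution to $1/g_a^2$ is the standard threshold correction, with weight $\frac13$ for a complex scalar and $\frac23$ for a Weyl fermion. Up to a mass-independent constant it is
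\begin{equation}\label{gV}
\frac{n_a}{32\pi^2}\left[2k\ln U^2-\frac13\ln\det P-\frac23\ln\det A_0\right].
\end{equation}
The constant in the difference of Eqs.~(\ref{gV}) and (\ref{gD}) is fixed by supersymmetry, which requires $\Delta_a=0$ when $P=A_0$. At that point $P$ commutes with $\sigma$, and $I=\ln\det A_0$. Hence
\begin{equation}\label{exact}
\Delta_a=\sum_R\frac{n_{aR}\,\delta_R}{32\pi^2},\qquad
\delta=I-\frac13\ln\det P-\frac23\ln\det A_0 .
\end{equation}
This is finite and holds to all orders in $B$ and $\Sigma$.

The integral $I$ depends on all of the scalar mixing angles. We now eliminate them. The Golden--Thompson inequality \cite{gt} states that ${\rm Tr}\,e^{X+Y}\le{\rm Tr}\,e^Xe^Y$ for Hermitian $X$ and $Y$. Since $\sigma e^{-cP}\sigma=e^{-c(A-V)}$, it gives for $\tau>0$
\begin{align}
\sum_{i,j}|\sigma_{ij}|^2e^{-\tau[sp_i+(1-s)p_j]}
&={\rm Tr}\left[e^{-\tau s(A+V)}e^{-\tau(1-s)(A-V)}\right]\nonumber\\
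&\ge{\rm Tr}\,e^{-\tau[A+(2s-1)V]} .
\end{align}
Both sides equal $2k$ at $\tau=0$. We insert this in Eq.~(\ref{I}) using $\ln y=\int_0^\infty(e^{-\tau}-e^{-\tau y})\,d\tau/\tau$, and obtain
\begin{equation}
I\le\int_0^1ds\,\ln\det\left[A+(2s-1)V\right].
\end{equation}
By the definition of the $x_j$,
\begin{equation}
\det(A+wV)=\det A\,\prod_{j=1}^k\left(1-w^2x_j^2\right),
\end{equation}
and $w=1$ gives $\det P$. Substituting in Eq.~(\ref{exact}), we reach the central inequality,
\begin{equation}\label{main}
\delta\;\le\;\frac23\ln\frac{\det A}{\det A_0}+\sum_{j=1}^k\psi(x_j).
\end{equation}
It is an equality whenever $A$ and $V$ commute. The function $\psi$ is
\begin{align}
\psi(x)&=\int_0^1dw\,\ln(1-w^2x^2)-\frac13\ln(1-x^2)\nonumber\\
&=\frac{(1+x)\ln(1+x)-(1-x)\ln(1-x)}{x}-2-\frac13\ln(1-x^2)\nonumber\\
&=\sum_{n\ge2}\frac{2(n-1)}{3n(2n+1)}\,x^{2n}=\frac{x^4}{15}+\frac{4x^6}{63}+\cdots .
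\end{align}
The series shows that $\psi$ is nonnegative and increasing. In the models of \cite{kn}, each pair therefore has $\delta=\psi(x_i)\ge0$. Noncommuting mass matrices can only fall below the value set by $A$, $A_0$ and the $x_j$.

It remains to convert $\Delta_a$ into a mass. We work with a heavy pseudoscalar and write $M_S$ for the stop mass scale. Let $g$ and $g'$ be the Standard Model couplings extrapolated to $M_S$, and set $\Delta_Y=\frac53\Delta_1$. The tree-level boundary condition for the potential $\lambda|H|^4$ becomes
\begin{equation}\label{bc}
\lambda(M_S)=\frac{\cos^22\beta}{8}\left[\frac{g^2}{1-g^2\Delta_2}+\frac{g'^2}{1-g'^2\Delta_Y}\right],
\end{equation}
to which the usual MSSM thresholds are added. The denominators sum all chains of messenger loops, so Eq.~(\ref{bc}) contains every order in $g_a^2N_a$ at leading order in $1/N_a$.

Let $M_{h,0}$ be the mass that an MSSM calculation gives for the same superpartner spectrum. With $v=246.2$ GeV,
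\begin{equation}\label{mh}
M_h^2=M_{h,0}^2+\kappa\,\frac{v^2}{4}\cos^22\beta
\left[\frac{g^4\Delta_2}{1-g^2\Delta_2}+\frac{g'^4\Delta_Y}{1-g'^2\Delta_Y}\right].
\end{equation}
The factor $\kappa$ equals one at strict one-loop order. It accounts for the running of the shift in $\lambda$ down to the top mass:
\begin{equation}\label{kappa}
\kappa=\exp\left[-\int_{m_t}^{M_S}\frac{d\mu}{\mu}\,\frac{48\lambda+12y_t^2-9g^2-3g'^2}{16\pi^2}\right].
\end{equation}
There is no such top Yukawa factor above $M_S$, because $J^A$ belongs to a conserved current multiplet and is not renormalized by $y_t$.

As a check, take $B=0$ and a single heavy doublet scalar of mass $\tilde m$. Eqs.~(\ref{exact}) and (\ref{bc}) give the $SU(2)$ term $\delta\lambda=g^4\cos^22\beta\,\ln\tilde m^2/(24\cdot16\pi^2)$. This is the known slepton threshold logarithm \cite{bgss}, where $\lambda$ is normalized to twice ours.

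\section{Results}

We first maximize Eq.~(\ref{main}) over the class (\ref{class}). Let $x$ be the largest $x_j$. Choose a unit vector $u$ with $Vu=-xAu$, and put $a=u^\dagger Au$. Then
\begin{equation}
(1-x)a=u^\dagger Pu\ge m_0^2,\qquad
xa=-u^\dagger Vu\le\Lambda\,u^\dagger A^{1/2}u\le\Lambda\sqrt a ,
\end{equation}
where the last step is the Cauchy--Schwarz inequality. Eliminating $a$ gives $x^2/(1-x)\le\Lambda^2/m_0^2$. Thus every $x_j\le x_*$, where
\begin{equation}
\epsilon\,x_*^2=1-x_*,\qquad\epsilon\equiv m_0^2/\Lambda^2,\qquad 0<x_*<1 .
\end{equation}
Also $A\le A_0+\Lambda^2\le(1+1/\epsilon)A_0$, so $\det A/\det A_0\le(1+1/\epsilon)^{2k}$. In an $F$-term sector this ratio is one. Summing over representations, we have proved that
\begin{equation}\label{bound}
\Delta_a\le\frac{N_a\,\bar\delta}{32\pi^2},\qquad
\bar\delta=\begin{cases}
\psi(x_*)&\text{for $F$-term sectors},\\[2pt]
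\psi(x_*)+\frac43\ln(1+1/\epsilon)&\text{in general}.
\end{cases}
\end{equation}
For small $\epsilon$ the two cases are
\begin{equation}
\bar\delta\simeq\frac13\ln\frac{\Lambda^2}{m_0^2}-0.845,\qquad
\bar\delta\simeq\frac53\ln\frac{\Lambda^2}{m_0^2}-0.845,
\end{equation}
where $-0.845=\frac53\ln2-2$. Eq.~(\ref{mh}) increases with $\Delta_2$ and $\Delta_Y$ as long as its denominators are positive. Inserting Eq.~(\ref{bound}) therefore bounds $M_h$ for every messenger sector and every messenger scale.

Neither case of Eq.~(\ref{bound}) can be improved. The first is attained exactly by the models of \cite{kn} with all messenger masses equal to $\Lambda/x_*$. The second is attained up to $O(\epsilon)$ by pairs with
\begin{equation}\label{split}
m=m_0,\qquad\Sigma_1=\Sigma_2=\Lambda^2,\qquad B=\Lambda^2 .
\end{equation}
These satisfy (\ref{class}), have commuting $A$ and $V$, and have $x=1/(1+\epsilon)=x_*+O(\epsilon^2)$. In each case the bounds on $\Delta_1$ and $\Delta_2$ are reached together.

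For numerical values we take $m_0=1$ TeV, $M_S=3$ TeV and $\cos^22\beta=1$, with $g^2=0.40$ and $g'^2=0.133$. Evaluating Eq.~(\ref{kappa}) with the midpoint values $\lambda\simeq0.10$, $y_t^2\simeq0.75$, $g^2\simeq0.41$ and $g'^2\simeq0.13$ gives $\kappa\simeq0.84$. As a reference we use $M_{h,0}=118$ GeV. This is the fixed-order value of 121 GeV for unmixed 3 TeV stops \cite{arbey}, less the difference of about 3 GeV found with effective field theory \cite{pv}. The shifts depend only weakly on this choice.

Table 1 gives the largest shifts for $N_1,N_2\le4$. At $\Lambda=100$ TeV,
\begin{equation}
M_h-M_{h,0}\le\begin{cases}0.3\ {\rm GeV}&\text{for $F$-term sectors},\\ 2.0\ {\rm GeV}&\text{in general}.\end{cases}
\end{equation}
For example, a spectrum with $M_{h,0}=121.5$ GeV can be raised at most to 121.8 GeV and 123.4 GeV, respectively. To first order in $N_a$ the general bound is $(0.07N_1+0.40N_2)$ GeV. Its $N_2$ coefficient is twice the one that Ref.~\cite{kn} found through the superpartner spectrum. At the messenger scale $10^5$ TeV chosen there, $x=10^{-3}$ and the shift is negligible.

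The inequalities (\ref{main}) and (\ref{bound}) are exact at one loop, but the values in GeV receive higher-order corrections. Two-loop logarithms from MSSM gauge loops have relative size $g^2\ln(\Lambda/m_0)/16\pi^2\simeq1\%$ times a numerical factor. We allow 10\% of the shift for these and for the approximations in $\kappa$. This allowance is an estimate and is not part of the proof.

We next show that large shifts are compatible with an acceptable spectrum. Start from any GMSB model that contains a doublet pair $L+\overline L$ of mass $M\gg\Lambda$. Add $k$ further doublet pairs with $m=m_0$ and $\Sigma_1=\Sigma_2=\Lambda^2$. For $B=0$, each has $\delta=\frac43\ln(1+1/\epsilon)$, and its small fermion mass is protected by a chiral symmetry. For $B=\Lambda^2$ each has the maximal $\delta$, at the cost of tuning one scalar to be light. In both cases $\Delta_Y=\Delta_2=k\delta/32\pi^2$.

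The new pairs change the gaugino masses only by terms of order $(\alpha_a/4\pi)\,k\,m_0\ln(1/\epsilon)$, but they lower the sfermion masses. To compensate, give the scalars of the heavy pair a common soft mass $\Sigma_H$. The two-loop result of Poppitz and Trivedi \cite{pt} is then
\begin{equation}\label{pt}
\delta\tilde m^2=-4\sum_{a=1,2}n_aC_a\left(\frac{\alpha_a}{4\pi}\right)^2\left[k\Lambda^2\ell+\Sigma_H\,\ell_H\right].
\end{equation}
Here $C_a$ is the Casimir invariant of the sfermion. The logarithms are $\ell=\ln(U^2/\Lambda^2)+O(1)$ and $\ell_H=\ln(U^2/M^2)+O(1)$, where $U\gg M$ is the scale at which the messenger soft masses arise. The same bracket appears for both gauge groups, because all of these pairs are in the same representation. The choice
\begin{equation}
\Sigma_H=-k\Lambda^2\,\ell/\ell_H
\end{equation}
therefore restores all of the sfermion masses at this order. It changes $\delta$ only by $\frac43\ln(1+\Sigma_H/M^2)$, which is negligible for large $M$. The Higgs mass has risen while the soft masses are unchanged. It follows that the soft parameters of general gauge mediation do not by themselves determine $M_h$.

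The compensation has a price. The term being cancelled in the left-handed slepton squared mass is about $0.2\,k\ell$ TeV$^2$ at $\Lambda=100$ TeV. For sleptons near 1 TeV and $\ell\sim10$, this is a cancellation at the ten-percent level for small $k$ and at the percent level for the largest $k$ that we use.

Table 2 gives the resulting masses. Perturbative unification is retained for $k=3$ if the starting model has one heavy ${\bf5}+\overline{\bf5}$. Following \cite{martin}, we add three color-triplet pairs $D+\overline D$ that do not act as messengers. Their mass is chosen to be $m_0^{2/3}(m_+m_-)^{1/6}$, where $m_\pm$ are the scalar masses of a split doublet pair. The one-loop thresholds are then those of complete $SU(5)$ multiplets, and $N_1=N_2=N_3=4$. The gain is 1.2 GeV for $B=0$ and 1.4 GeV for $B=\Lambda^2$.

If unification is not required, $k=13$ with $B=\Lambda^2$, or $k=16$ with $B=0$, raises 118 GeV to the observed mass within our uncertainty. For $k=13$ and $M=10^3$ TeV, the one-loop coupling above all thresholds is
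\begin{equation}
\frac{2\pi}{\alpha_2(\mu)}\simeq147-15\ln\frac{\mu}{100\ {\rm TeV}} .
\end{equation}
Thus $\alpha_2\le0.2$ up to $2\times10^8$ GeV, more than two orders of magnitude above the heaviest messenger. For comparison, unmixed stops in the MSSM must lie near 10 TeV or above \cite{krs}.

\section{Conclusion}

We have calculated the direct one-loop contribution of the messengers to the lightest Higgs mass, for any representations and any mass matrices. The Golden--Thompson inequality gives an optimal bound on it that depends only on the indices $N_a$ and the ratio $\Lambda/m_0$. We have not recalculated the MSSM part of the mass. Eqs.~(\ref{mh}) and (\ref{bound}) extend any bound on that part to the full theory with messengers.

For $\Lambda=100$ TeV, $m_0=1$ TeV and $N_a\le4$, the addition is at most 0.3 GeV for $F$-term sectors, so the existing limits are safe for them. For general sectors it can reach 2.0 GeV, about twice the theoretical uncertainty quoted for current calculations \cite{pv}. With more messengers, gauge mediation can give 125 GeV with 3 TeV stops, no stop mixing, and no new Higgs interaction. Any shift of this size requires split electroweak multiplets, and in our examples their fermions lie near 1 TeV.

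\begin{table}[h]
\caption{Largest messenger contribution to the Higgs mass for $N_1,N_2\le4$, from Eqs.~(\ref{mh}) and (\ref{bound}), with $m_0=1$ TeV and $M_{h,0}=118$ GeV.}
\begin{center}
\begin{tabular}{|c|cc|cc|}
\hline
&\multicolumn{2}{c|}{$F$-term sectors}&\multicolumn{2}{c|}{General sectors}\\
$\Lambda$ (TeV)&$\bar\delta$&$M_h-M_{h,0}$ (GeV)&$\bar\delta$&$M_h-M_{h,0}$ (GeV)\\
\hline
50&1.77&0.23&12.20&1.7\\
100&2.23&0.29&14.51&2.0\\
200&2.69&0.35&16.82&2.3\\
1000&3.76&0.49&22.18&3.2\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[h]
\caption{Higgs mass with $k$ split doublet pairs, from Eq.~(\ref{mh}), for $\Lambda=100$ TeV, $m_0=1$ TeV and $M_{h,0}=118$ GeV. Only the first row satisfies $N_a\le4$.}
\begin{center}
\begin{tabular}{|c|cc|cc|}
\hline
&\multicolumn{2}{c|}{$B=0$}&\multicolumn{2}{c|}{$B=\Lambda^2$}\\
$k$&$\Delta_2$&$M_h$ (GeV)&$\Delta_2$&$M_h$ (GeV)\\
\hline
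3&0.117&119.2&0.138&119.4\\
9&0.350&121.8&0.413&122.6\\
13&0.505&123.8&0.597&125.2\\
16&0.622&125.6&0.735&127.4\\
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
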